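\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypotheses}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\et}{\bm\eta}
\newcommand{\be}{\bm\beta}
\newcommand{\ka}{\bm\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\av}{av}

\begin{document}

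\title[On the $L^p$-dissipativity of the Lam\'e system]{On the $L^p$-dissipativity of the Lam\'e system in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebraic condition of Cialdea and Maz'ya, which characterizes the $L^p$-dissipativity of the Lam\'e operator in the plane and is necessary in every dimension, is not sufficient in any dimension $d\ge 3$, for any value of the Poisson ratio. This answers a question recorded in Maz'ya's list of unsolved problems. We also compute the critical exponent, in each dimension, up to an additive error which is bounded uniformly in the Poisson ratio.
\end{abstract}

\maketitle

\section{Introduction}

The semigroup generated by a real scalar elliptic operator in divergence form is contractive in every $L^p$-space. For systems this is in general true only for some exponents, and finding them is a classical problem (see \cite{CM14,KM} and the references therein). Algebraic criteria are available for scalar operators with complex coefficients (see \cite{CM05,CD}), but for systems the picture is incomplete even when the coefficients are constant.

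This paper deals with the Lam\'e operator
\begin{equation}\label{lame}
E\uu=\Delta\uu+(1-2\nu)^{-1}\nabla\dv\uu,
\end{equation}
acting on functions $\uu:\Omega\subset\R^d\to\R^d$. The Poisson ratio $\nu$ satisfies $\nu<1/2$ or $\nu>1$, so that $E$ is strongly elliptic. For $p\ge2$, the operator $E$ is called \emph{$L^p$-dissipative} if
\begin{equation}\label{diss}
\int_\Omega\Big(\langle J\uu,J(|\uu|^{p-2}\uu)\rangle+(1-2\nu)^{-1}\dv\uu\,\dv(|\uu|^{p-2}\uu)\Big)dx\ge0
\end{equation}
for any $\uu\in C_c^\infty(\Omega;\R^d)$. For $p\in(1,2)$ the same is required of the conjugate exponent.

Cialdea and Maz'ya \cite{CM06} proved that, when $d=2$, $E$ is $L^p$-dissipative if and only if
\begin{equation}\label{planar}
\Big(\frac12-\frac1p\Big)^2\le\frac{2(\nu-1)(2\nu-1)}{(3-4\nu)^2},
\qquad\text{i.e.,}\qquad
\frac{(p-2)^2}{4(p-1)}\le 8(1-\nu)(1-2\nu).
\end{equation}
They also showed that \eqref{planar} is necessary in higher dimension, where they gave a more restrictive sufficient condition (see \cite{CM13,CM14}). Whether \eqref{planar} is sufficient for $d\ge3$ was left open, and the three-dimensional question appears in \cite[Problem 43]{Maz}. Dindo\v s, Li and Pipher \cite{DLP} later enlarged the known range of dissipativity by optimizing over a null Lagrangian. For $d\ge3$ their range is still smaller than \eqref{planar}, which, as far as we know, has remained the only available obstruction.

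We show that the answer is negative for every $\nu$. More precisely (Theorem \ref{thm-main}), there exists an absolute constant $\delta\in(0,1)$ such that, if $d\ge3$ and $E$ is $L^p$-dissipative, then
\begin{equation}\label{main}
\frac{(p-2)^2}{4(p-1)}\le 8(1-\delta)(1-\nu)(1-2\nu).
\end{equation}
In particular, the relative loss persists in the incompressible limit $\nu\to1/2$.

Our second result locates the largest exponent $p_d(\nu)$ for which $E$ is $L^p$-dissipative. Let $p_d^-(\nu)$ be the solution in $[2,+\infty)$ of
\begin{equation}\label{pminus}
\frac{p}{\sqrt{p-1}}=|3-4\nu|+\sqrt{1+\frac{8(1-\nu)(1-2\nu)}{d-1}}.
\end{equation}
We prove (Theorem \ref{thm-bounded}) that
\begin{equation}\label{second}
p_d^-(\nu)\le p_d(\nu)\le p_d^-(\nu)+C_d,
\end{equation}
with $C_d$ independent of $\nu$. The first inequality comes from the method of \cite{DLP}, and we claim no novelty for it. The second one shows that this method misses the critical exponent by a bounded amount, whereas the error of \eqref{planar} grows like $\nu^2$ when $d\ge3$. We do not determine $p_d(\nu)$ exactly, nor do we compute $\delta$ and $C_d$.

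Our reduction resembles the argument by which Addona, Angiuli, Lorenzi and Tessitore \cite[Prop.~2.5]{AALT}, following Kresin and Maz'ya \cite{KM}, obtain a maximum modulus principle for Kolmogorov systems coupled at the first order. One keeps the derivatives of $|\uu|$ fixed and minimizes the quadratic form of the system over the remaining derivatives of $\uu$. What is left is a family of scalar operators indexed by the direction $\uu/|\uu|$. The Lam\'e operator does not have a scalar principal part, but in Section \ref{sec-red} we see that a similar splitting, combined with a null Lagrangian, allows us to complete the squares in \eqref{diss}. We then read the conditions of minimality as differential equations for the modulus and the direction of the field, and we solve them approximately.

In Section \ref{sec-bdd} this is done with a Gaussian modulus, and it leads to \eqref{second}. In Section \ref{sec-fail} we work at the threshold given by \eqref{planar}. There the equations linearize to the wave equation, and the only term which is not a square involves the determinant of the tangential derivatives of the direction. This term vanishes for planar fields. We give it the wrong sign by superposing waves which form many non-coplanar resonant quadruples. The idea of using a resonance among plane waves to defeat a condition of Legendre--Hadamard type is due to \v Sver\'ak \cite{Sv}. Section \ref{sec-appl} contains some consequences and an example, and an auxiliary expansion is proved in the Appendix.

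\subsection*{Notation}
Vector fields are written in bold, and $J\vv=(D_jv_i)_{ij}$ is the Jacobian matrix of $\vv$. The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ denote the Euclidean inner product and norm, both for vectors and for matrices. We write $\cof M$ for the cofactor matrix of $M$, and $\ee_1$ for the first vector of the canonical basis. Periodic means periodic with respect to $L\mathbb Z^d$ for some $L>0$, and $\av(f)$ is the mean value of a periodic function $f$. Positive constants denoted by $c$ or $C$ may change at each occurrence.

\section{Reduction to the modulus and the direction of the field}\label{sec-red}

The following conditions are in force in the whole paper.

\begin{hyp}
$d\ge2$, $\Omega\subset\R^d$ is a nonempty open set and $\nu\in\R\setminus[1/2,1]$.
\end{hyp}

We set $k=(1-2\nu)^{-1}\in(-1,+\infty)\setminus\{0\}$ and $\tau=k/(k+2)=(3-4\nu)^{-1}$. Then $0<|\tau|<1$ and
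\begin{equation}\label{tau}
1+k=\frac{1+\tau}{1-\tau},\qquad k-\tau=\tau(1+k),\qquad \tau^{-2}-1=8(1-\nu)(1-2\nu).
\end{equation}
We also set $a(p)=2\sqrt{p-1}/p$. This function takes the same value at conjugate exponents, decreases from $1$ to $0$ in $[2,+\infty)$, and satisfies
\begin{equation}\label{ap}
a(p)^{-2}-1=\frac{(p-2)^2}{4(p-1)}.
\end{equation}
Hence \eqref{planar} means that $a(p)\ge|\tau|$.

Let $\vv\in H^1_{\rm loc}(\R^d;\R^d)$. Where $\vv\ne0$, we write $\rho=|\vv|$, $\et=\vv/\rho$, $\Pi=I-\et\otimes\et$ and
\[
\alpha=\langle\nabla\rho,\et\rangle,\qquad \be=\Pi\nabla\rho,\qquad \ka=(J\et)\et,\qquad S=(J\et)\Pi,\qquad H=\Tr S=\dv\et.
\]
Since $\et^TJ\et=0$, we can regard $S$ as an operator on $\et^\perp$. In an orthonormal basis whose first vector is $\et$,
\begin{equation}\label{block}
J\vv=\begin{pmatrix}\alpha&\be^T\\ \rho\ka&\rho S\end{pmatrix}.
\end{equation}
For $a\in(0,1]$ we define
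\[
W[\vv]=|\be|^2+(1+k)\alpha^2,\qquad
Q_a[\vv]=a^2W[\vv]+\rho^2(|\ka|^2+|S|^2)+k(2\rho\alpha H+\rho^2H^2),
\]
and we set both equal to zero where $\vv=0$. By \eqref{block}, $Q_a[\vv]$ is a quadratic form in $J\vv$ whose coefficients are continuous functions of $\et$. Moreover, $W[\vv]\ge0$ and
\begin{equation}\label{mono}
Q_a[\vv]-Q_b[\vv]=(a^2-b^2)W[\vv],\qquad a,b\in(0,1].
\end{equation}
For $\vv\in H^1(\R^d;\R^d)$ we put $\mathcal J_a(\vv)=\int_{\R^d}Q_a[\vv]\,dx$. The first part of the next proposition goes back to \cite{CM06}; we include its short proof.

\begin{prop}\label{prop-red}
Let $p\in(1,+\infty)$ and $a=a(p)$.
\begin{enumerate}[\rm (i)]
\item $E$ is $L^p$-dissipative if and only if $\mathcal J_a\ge0$ in $H^1(\R^d;\R^d)$.
\item If $\mathcal J_a\ge0$, then $\av(Q_a[\vv])\ge0$ for any smooth, periodic and nowhere vanishing $\vv$.
\item If $\mathcal J_a\ge0$ in dimension $d+1$, then $\mathcal J_a\ge0$ in dimension $d$.
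\end{enumerate}
\end{prop}

\begin{proof}
(i) We can assume that $p\ge2$. The functional $\mathcal J_a$ is continuous in $H^1$. Indeed, if $\vv_j\to\vv$ in $H^1$, then, along a subsequence, $\vv_j$ and $J\vv_j$ converge almost everywhere and $|J\vv_j|$ is dominated by a function in $L^2$. Since $J\vv=0$ almost everywhere on $\{\vv=0\}$, it follows that $Q_a[\vv_j]\to Q_a[\vv]$ almost everywhere, and we can use dominated convergence.

Let $\uu\in C_c^\infty(\Omega;\R^d)$ and $\vv=|\uu|^{p/2-1}\uu\in C^1_c(\Omega;\R^d)$. Where $\uu\neq0$ we have $\uu=\rho^{2/p}\et$ and $|\uu|^{p-2}\uu=\rho^{2-2/p}\et$. As $a^2=(2/p)(2-2/p)$, the integrand in \eqref{diss} equals
\[
a^2|\nabla\rho|^2+\rho^2|J\et|^2+k(a^2\alpha^2+2\rho\alpha H+\rho^2H^2)=Q_a[\vv].
\]
Thus the left-hand side of \eqref{diss} is $\mathcal J_a(\vv)$, and the condition is sufficient.

Conversely, let $\vv\in C_c^\infty(\Omega;\R^d)$. Choose a smooth $\vartheta:\R\to[0,1]$, equal to $0$ in $(-\infty,1]$ and to $1$ in $[2,+\infty)$. The fields $\uu_j=\vartheta(j|\vv|)|\vv|^{2/p-1}\vv$ belong to $C_c^\infty(\Omega;\R^d)$, and $|\uu_j|^{p/2-1}\uu_j=\vartheta(j|\vv|)^{p/2}\vv$ converges to $\vv$ in $H^1$. Hence \eqref{diss} gives $\mathcal J_a(\vv)\ge0$. Translations, dilations and density extend this inequality to $H^1(\R^d;\R^d)$.

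(ii) Take a nonnegative $\vartheta\in C_c^\infty(\R^d)\setminus\{0\}$ and set $\vv_R=\vartheta(\cdot/R)\vv$. Where $\vv_R\ne0$, it has the same direction as $\vv$. Therefore $Q_a[\vv_R]=\vartheta(\cdot/R)^2Q_a[\vv]+O(R^{-1})$ uniformly, and $R^{-d}\mathcal J_a(\vv_R)$ tends to $\|\vartheta\|_{L^2}^2\av(Q_a[\vv])$ as $R\to+\infty$.

(iii) Given $\vv\in H^1(\R^d;\R^d)$ and a nonnegative $\vartheta\in C_c^\infty(\R)\setminus\{0\}$, the value of $\mathcal J_a$ at the field $(x,s)\mapsto\vartheta(s/R)(\vv(x),0)$ is
\[
R\|\vartheta\|^2_{L^2}\mathcal J_a(\vv)+a^2R^{-1}\|\vartheta'\|^2_{L^2}\|\vv\|_{L^2}^2.
\]
It suffices to let $R\to+\infty$.
\end{proof}

We have $\mathcal J_1(\vv)=\int(|J\vv|^2+k(\dv\vv)^2)\,dx\ge0$, because $k>-1$ and $\|\dv\vv\|_{L^2}\le\|J\vv\|_{L^2}$. Let $a_d$ be the infimum of those $a\in(0,1]$ for which $\mathcal J_a\ge0$. By \eqref{mono}, $E$ is $L^p$-dissipative if and only if $a(p)\ge a_d$. The planar theorem of \cite{CM06} and Proposition \ref{prop-red}(iii) give
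\begin{equation}\label{chain}
|\tau|=a_2\le a_3\le a_4\le\dots\le1.
\end{equation}
In particular $\mathcal J_{a_d}\ge0$, and the critical exponent $p_d(\nu)\in[2,+\infty)$ is determined by $a(p_d(\nu))=a_d$.

We now complete the first square. The function
\[
N[\vv]=(\dv\vv)^2-\Tr((J\vv)^2)
\]
is the divergence of $(\dv\vv)\vv-(J\vv)\vv$ when $\vv$ is smooth. Hence it has zero mean if $\vv$ is smooth and periodic, and zero integral if $\vv\in H^1(\R^d;\R^d)$.

\begin{prop}\label{prop-id}
Let $0<|r|\le1$. Where $\vv\ne0$,
\begin{align}
Q_{|r|}[\vv]-rN[\vv]={}&|r\be+\rho\ka|^2+(1+k)r^2\alpha^2+(k-r)(2\rho\alpha H+\rho^2H^2)\notag\\
&+\rho^2\big(|S|^2+r\Tr(S^2)\big).\label{id}
\end{align}
\end{prop}

\begin{proof}
By \eqref{block}, $N[\vv]=2\rho\alpha H-2\rho\langle\be,\ka\rangle+\rho^2(H^2-\Tr(S^2))$. Multiply by $r$ and subtract from the definition of $Q_{|r|}[\vv]$.
\end{proof}

\section{The critical exponent up to a bounded error}\label{sec-bdd}

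In this section we choose $r$ so that the right-hand side of \eqref{id} is a sum of squares, and we exhibit a field for which all of them are small. Set $m=d-1$ and
\begin{equation}\label{r}
\lambda=\frac12\Big(2+k+\sqrt{k^2+4(1+k)/m}\Big),\qquad r=\frac k\lambda,\qquad \theta=\frac{m(\lambda-1)}{1+k}.
\end{equation}
Since $\lambda>\max\{1,1+k\}$, we have $0<|r|<1$ and $\theta>0$. Moreover, $2/|r|$ is the right-hand side of \eqref{pminus}, so that $a(p_d^-(\nu))=|r|$.

\begin{prop}\label{prop-sos}
Let $r$ and $\theta$ be as in \eqref{r} and set $S_0=S-m^{-1}H\Pi$. Where $\vv\neq0$,
\begin{align}
Q_{|r|}[\vv]-rN[\vv]={}&|r\be+\rho\ka|^2+(1+k)(r\alpha+m^{-1}\theta\rho H)^2\notag\\
&+\rho^2\big(|S_0|^2+r\Tr(S_0^2)\big).\label{sos}
\end{align}
In particular, $a_d\le|r|$.
\end{prop}

\begin{proof}
We have $|S|^2+r\Tr(S^2)=|S_0|^2+r\Tr(S_0^2)+(1+r)H^2/m$. In view of \eqref{id}, we need to check that
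\[
(1+k)\frac{r\theta}{m}=k-r,\qquad (1+k)\frac{\theta^2}{m^2}=k-r+\frac{1+r}{m}.
\]
The first equality holds because $k=r\lambda$. For the second one, note that $\lambda$ solves $(\lambda-1)(\lambda-1-k)=(1+k)/m$. Hence
\[
k-r+\frac{1+r}m=\frac{\lambda-1}{1+k}\big(r(1+k)+(1+r)(\lambda-1-k)\big)=\frac{(\lambda-1)^2}{1+k},
\]
as required. Since $|\Tr(S_0^2)|\le|S_0|^2$, the right-hand side of \eqref{sos} is nonnegative. Integrating, we get $\mathcal J_{|r|}\ge0$.
\end{proof}

\begin{thm}\label{thm-bounded}
There exists a constant $C$, depending only on $d$, such that
\begin{equation}\label{abound}
r^{-2}\le a_d^{-2}\le r^{-2}+C.
\end{equation}
Consequently, \eqref{second} holds true.
\end{thm}

\begin{proof}
The first inequality is contained in Proposition \ref{prop-sos}. As $k\to0$, $\theta$ tends to $\sqrt m$. Fix $k_0\in(0,1/2)$ such that $\sqrt m/2\le\theta\le2\sqrt m$ when $|k|\le k_0$. If $|k|>k_0$, then $a_d^{-2}\le\tau^{-2}\le(1+2/k_0)^2$ by \eqref{chain}, and there is nothing to prove. So, we assume that $|k|\le k_0$.

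We write $x=(t,y)\in\R\times\R^m$ and consider $\vv=\rho\et$, where
\[
\rho(x)=e^{-(\theta t^2+|y|^2)/2},\qquad \et(x)=\frac{(1,rty)}{\sqrt{1+r^2t^2|y|^2}}.
\]
In this proof, $O(r^j)$ stands for a quantity bounded by $|r|^j$ times a polynomial in $|x|$ which depends only on $d$. The map $w\mapsto(1,w)/\sqrt{1+|w|^2}$ has bounded first and second derivatives in $\R^m$. Therefore $\vv\in H^1(\R^d;\R^d)$ and
\[
\et=\ee_1+O(r),\qquad J\et=r\begin{pmatrix}0&0\\ y&tI\end{pmatrix}+O(r^2).
\]
It follows that
\[
\ka=r(0,y)+O(r^2),\quad S=rt\Pi+O(r^2),\quad H=mrt+O(r^2),\quad S_0=O(r^2).
\]
From $\nabla\rho=-\rho\,(\theta t,y)$ we also obtain
\[
\alpha=-\rho\,(\theta t+O(r)),\qquad \be=-\rho\,((0,y)+O(r)).
\]
Hence $r\be+\rho\ka$, $r\al\ignorespaces pha+m^{-1}\theta\rho H$ and $\rho S_0$ are all of the form $\rho\,O(r^2)$. By \eqref{sos}, $\mathcal J_{|r|}(\vv)\le Cr^4$.

On the other hand, $\int W[\vv]\,dx\ge\frac12\int|\nabla\rho|^2dx\ge c$. Using \eqref{mono}, we get
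\[
0\le\mathcal J_{a_d}(\vv)\le Cr^4-c(r^2-a_d^2).
\]
Thus $a_d^{-2}-r^{-2}\le Cr^2a_d^{-2}\le Cr^2\tau^{-2}$. Since $|r/\tau|=(2+k)/\lambda\le2$, this proves \eqref{abound}.

Finally, $4a(p)^{-2}=p+1+(p-1)^{-1}$, and the last summand lies in $(0,1]$ when $p\ge2$. Hence \eqref{second} follows from \eqref{abound}, with $C_d=4C+1$.
\end{proof}

\section{Failure of the planar criterion}\label{sec-fail}

Theorem \ref{thm-bounded} already shows that \eqref{planar} is not sufficient when $d\geq3$ and $|\nu|$ is large. To reach all the values of $\nu$ we need different test fields. In this section $d=3$, unless otherwise specified, and $q=2/\tau$.

\subsection{A representation formula}
For $w\in\R^3\setminus\{0\}$ we denote by $w^*=w/|w|^2$ the inversion in the unit sphere. For a smooth periodic field $\zz:\R^3\to\R^3\setminus\{0\}$ we set
\begin{equation}\label{M}
\mathcal M_q(\zz)=\av\big(|\zz|^{-q-4}\langle(\cof J\zz)\zz,\zz\rangle\big).
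\end{equation}

\begin{prop}\label{prop-rep}
Let $\zz$ be as above and $\vv=|\zz|^{-1-1/\tau}\zz$. Then
\begin{align}
\av(Q_{|\tau|}[\vv])={}&\av\big(|\zz|^{-q-2}|\curl\zz|^2\big)+\frac{1+\tau}{1-\tau}\av\big(|\zz|^{2-q}(\dv\zz^*)^2\big)\notag\\
&-2(1+\tau)\mathcal M_q(\zz).\label{rep}
\end{align}
\end{prop}

\begin{proof}
Formula \eqref{id} with $r=\tau$, together with \eqref{tau}, gives
\begin{align}
Q_{|\tau|}[\vv]-\tau N[\vv]={}&|\tau\be+\rho\ka|^2+\rho^2\big(|S|^2-\Tr(S^2)\big)+(1+k)(\tau\alpha+\rho H)^2\notag\\
&-(1+\tau)\rho^2\big(H^2-\Tr(S^2)\big).\label{idtau}
\end{align}
Set $g=|\zz|$, so that $\zz=g\et$, $\rho^2=g^{-q}$ and $\tau\nabla\rho=-\rho\nabla g/g$. Let $A=(A_{ij})$ be the matrix of $J\zz$ in an orthonormal basis whose first vector is $\et$. Its first row is $\nabla g$, and its lower blocks are $g\ka$ and $gS$. Therefore,
\begin{align*}
&|\tau\be+\rho\ka|^2=\rho^2g^{-2}\big((A_{21}-A_{12})^2+(A_{31}-A_{13})^2\big),\\
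&|S|^2-\Tr(S^2)=g^{-2}(A_{23}-A_{32})^2,\\
&\tau\alpha+\rho H=\rho g^{-1}(A_{22}+A_{33}-A_{11})=\rho g\dv\zz^*,\\
&H^2-\Tr(S^2)=2\det S=2g^{-4}\langle(\cof J\zz)\zz,\zz\rangle.
\end{align*}
In particular, the first two terms in the right-hand side of \eqref{idtau} add up to $\rho^2g^{-2}|\curl\zz|^2$. Taking the mean, we get \eqref{rep}.
\end{proof}

\subsection{Resonant waves}
We look for fields close to $\ee_1$. As $w\to0$,
\begin{equation}\label{inv}
(\ee_1+w)^*=\ee_1+Rw+\bb(w)+O(|w|^3),
\end{equation}
where
\[
Rw=w-2w_1\ee_1,\qquad \bb(w)=(4w_1^2-|w|^2)\ee_1-2w_1w.
\]
Note that $\dv(R\nabla\psi)=\Box\psi$, where $\Box=D_2^2+D_3^2-D_1^2$. Hence the two squares in \eqref{rep} vanish to the first order for $\zz=\ee_1+\eps\nabla\psi$ if $\psi$ solves the wave equation.

Let $\Gamma$ be a set of $n$ unit vectors of $\R^2$ with rational coordinates, which is invariant under the rotation by $\pi/2$. Let $\Sigma=\{-1,1\}\times\Gamma\subset\R^3$, and write $\xi=(\xi_1,\xi')$ for its elements. We define
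\[
\psi(x)=\sum_{\xi\in\Sigma}e^{i\langle\xi,x\rangle},\qquad f(x)=2\psi(2x),\qquad
\chi(x)=-4i\sum_{\substack{\xi,\zeta\in\Sigma\\ \xi_1=\zeta_1,\ \xi\ne\zeta}}\frac{\xi_1\langle\xi',\zeta'\rangle}{|\xi'-\zeta'|^2}\,e^{i\langle\xi+\zeta,x\rangle}.
\]
These functions have a common period, and they are real because $\Sigma=-\Sigma$.

\begin{lemma}\label{lem-waves}
The following properties hold.
\begin{enumerate}[\rm (i)]
\item $\Box\psi=0$ and $\Box\chi+\dv\bb(\nabla\psi)=D_1f$.
\item $\av((D_1f)^2)=\av(|\nabla f\times\ee_1|^2)=32n$.
\item $\av(\psi\det D^2\psi)=-2n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equation $\Box\psi=0$ is clear, and it gives $\Delta\psi=2D_1^2\psi$. Hence
\begin{align*}
\dv\bb(\nabla\psi)&=8D_1\psi D_1^2\psi-4\langle\nabla\psi,\nabla D_1\psi\rangle-2D_1\psi\Delta\psi
=-2D_1\big((D_2\psi)^2+(D_3\psi)^2\big)\\
&=4i\sum_{\xi,\zeta\in\Sigma,\ \xi_1=\zeta_1}\xi_1\langle\xi',\zeta'\rangle e^{i\langle\xi+\zeta,x\rangle}.
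\end{align*}
The terms with $\xi=\zeta$ add up to $D_1f$. The other ones add up to $-\Box\chi$, since $\Box$ multiplies $e^{i\langle\xi+\zeta,x\rangle}$ by $4-|\xi'+\zeta'|^2=|\xi'-\zeta'|^2$ when $\xi_1=\zeta_1$.

(ii) Both $D_1f$ and $\nabla f\times\ee_1$ have $2n$ nonzero Fourier coefficients, each of modulus $4$.

(iii) By the Cauchy--Binet formula,
\[
\av(\psi\det D^2\psi)=-\frac16\sum\det(\xi^1,\xi^2,\xi^3)^2,
\]
where the sum runs over the quadruples $(\xi^1,\dots,\xi^4)\in\Sigma^4$ with zero sum. In such a quadruple exactly two vectors have first coordinate $1$, and there are six choices for their positions. Fix one choice and write the vectors as $(1,\omega_1)$, $(1,\omega_2)$, $-(1,\omega_3)$, $-(1,\omega_4)$, so that $\omega_1+\omega_2=\omega_3+\omega_4$.

If this common value is not zero, then $\{\omega_1,\omega_2\}=\{\omega_3,\omega_4\}$. The four vectors then lie in a plane and the determinant vanishes. Otherwise, $\omega_2=-\omega_1$ and $\omega_4=-\omega_3$, and the determinant of any three of the vectors is $\pm2\det(\omega_1,\omega_3)$. The invariance of $\Gamma$ gives $\sum_{\omega,\omega'\in\Gamma}\det(\omega,\omega')^2=n^2/2$. So, the mean is $-\frac16\cdot6\cdot4\cdot n^2/2=-2n^2$.
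\end{proof}

From now on, $O(\eps^j)$ refers to $\eps\to0^+$. The implied constants depend only on $\Gamma$, on an upper bound for $|q|$ and, in the next proposition, on the constant in its assumption.

\begin{prop}\label{prop-quartic}
Let $\sigma\in\{0,1\}$ and let $\zz_\eps$ be smooth fields, with the same period as $\psi$, such that
\[
\zz_\eps=\ee_1+\eps\nabla\psi+\eps^2(\nabla\chi+\sigma f\ee_1)+O(\eps^3)\qquad\text{in the $C^1$-norm}.
\]
Then $\mathcal M_q(\zz_\eps)=\frac12q(q+1)n^2\eps^4+O(\eps^5)$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem-app} with $\ww=\zz_\eps-\ee_1$. Let $\mathbf V=\nabla D_2\psi\times\nabla D_3\psi$. By \eqref{firstvar}, the cubic term in \eqref{expansion} satisfies
\[
\mathcal T(\ww)=\eps^3\av\langle\nabla\psi,\mathbf V\rangle+3\eps^4\av\langle\nabla\chi+\sigma f\ee_1,\mathbf V\rangle+O(\eps^5).
\]
The field $\mathbf V$ is divergence free, so it is orthogonal to $\nabla\psi$ and to $\nabla\chi$. Further,
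\[
\mathbf V(x)=\sum_{\xi,\zeta\in\Sigma}\xi_2\zeta_3\,(\xi\times\zeta)\,e^{i\langle\xi+\zeta,x\rangle}.
\]
All the elements of $\Sigma$ have the same length. Hence $\xi+\zeta\in2\Sigma$ only if $\xi=\zeta$, in which case $\xi\times\zeta=0$. So, $\mathbf V$ is orthogonal to $f\ee_1$ too, and $\mathcal T(\ww)=O(\eps^5)$.

The matrix $K=\cof D^2\psi$ is symmetric, its rows are divergence free, and $KD^2\psi=(\det D^2\psi)I$. Integrating by parts and using Lemma \ref{lem-waves}(iii), we get
\[
\av\langle KB\nabla\psi,\nabla\psi\rangle=-\av\big(\psi\Tr(KBD^2\psi)\big)=-(\Tr B)\av(\psi\det D^2\psi)=2q(q+1)n^2.
\]
Hence the quartic term in \eqref{expansion} is $\frac12q(q+1)n^2\eps^4+O(\eps^5)$.
\end{proof}

\subsection{The main estimate}
The resonant quadruples contribute to \eqref{rep} a negative term of order $n^2$, while the second harmonics, which cannot be removed, contribute a positive term of order $n$. We can place the latter in either of the two squares in \eqref{rep}. Choosing according to the sign of $\tau$ makes the estimates uniform as $|\tau|\to1$.

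\begin{thm}\label{thm-main}
There exists $\delta\in(0,1)$, independent of $d$, $\nu$ and $\Omega$, such that, if $d\ge3$ and $E$ is $L^p$-dissipative, then \eqref{main} holds true. In particular, $p_d(\nu)<p_2(\nu)$, and for any $p\in(p_d(\nu),p_2(\nu)]$ condition \eqref{planar} is satisfied but $E$ is not $L^p$-dissipative.
\end{thm}

\begin{proof}
By \eqref{tau}, \eqref{ap} and \eqref{chain}, it is enough to prove that
\begin{equation}\label{goal}
a_3^{-2}-1\le(1-\delta)(\tau^{-2}-1),\qquad 0<|\tau|<1.
\end{equation}
We divide the proof into four steps.

{\em Step 1.} As $\tau\to0$, also $k\to0$ and, with the notation \eqref{r}, $\tau/r=\lambda/(2+k)$ tends to $(1+2^{-1/2})/2$. By \eqref{abound},
\[
\lim_{\tau\to0}\frac{a_3^{-2}-1}{\tau^{-2}-1}=\frac{3+2\sqrt2}{8}<\frac34.
\]
Hence there exists $\tau_0\in(0,1)$ such that \eqref{goal} holds with $\delta=1/4$ when $|\tau|\le\tau_0$.

In the rest of the proof $|\tau|\ge\tau_0$, so that $|q|\le2/\tau_0$. We take as $\Gamma$ the set of the $n=12$ unit vectors in $\frac15\mathbb Z^2$. All the constants below are then absolute.

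{\em Step 2.} Suppose that $\tau\in(-1,-\tau_0]$ and take
\[
\zz_\eps=\ee_1+\eps\nabla\psi+\eps^2\nabla\chi.
\]
Then $\curl\zz_\eps=0$. By \eqref{inv} and Lemma \ref{lem-waves}(i), $\dv\zz_\eps^*=\eps^2D_1f+O(\eps^3)$. Let $\vv_\eps=|\zz_\eps|^{-1-1/\tau}\zz_\eps$. Formula \eqref{rep}, Lemma \ref{lem-waves}(ii) and Proposition \ref{prop-quartic} yield
\[
\av(Q_{|\tau|}[\vv_\eps])=\frac{1+\tau}{1-\tau}\Big(\big(32n-(1-\tau)q(q+1)n^2\big)\eps^4+O(\eps^5)\Big).
\]
For $\tau\in(-1,0)$ we have $(1-\tau)q(q+1)=2(2-\tau-\tau^2)/\tau^2\ge4$, and $32n-4n^2<0$. So, we can fix $\eps$, independently of $\tau$, in such a way that
\begin{equation}\label{neg1}
\av(Q_{|\tau|}[\vv_\eps])\le-c(1+\tau),\qquad \av(W[\vv_\eps])\le C.
\end{equation}

{\em Step 3.} Suppose that $\tau\in[\tau_0,1)$ and set
\[
\ZZ_\eps=\ee_1+\eps R\nabla\psi+\eps^2\big(R(\nabla\chi+f\ee_1)+\bb(\nabla\psi)\big),\qquad \zz_\eps=\ZZ_\eps^*.
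\]
By Lemma \ref{lem-waves}(i),
\[
\dv\zz_\eps^*=\dv\ZZ_\eps=\eps\Box\psi+\eps^2\big(\Box\chi-D_1f+\dv\bb(\nabla\psi)\big)=0.
\]
Formula \eqref{inv} shows that $\ZZ_\eps$ differs by $O(\eps^3)$, in the $C^1$-norm, from the inversion of $\ee_1+\eps\nabla\psi+\eps^2(\nabla\chi+f\ee_1)$. The inversion is a smooth involution near $\ee_1$. Hence $\zz_\eps$ satisfies the assumption of Proposition \ref{prop-quartic} with $\sigma=1$, and $\curl\zz_\eps=\eps^2\nabla f\times\ee_1+O(\eps^3)$.

We define $\vv_\eps$ as in Step 2. The second term in the right-hand side of \eqref{rep} now vanishes identically, and we obtain
\begin{equation}\label{solenoidal}
\av(Q_{|\tau|}[\vv_\eps])=\big(32n-(1+\tau)q(q+1)n^2\big)\eps^4+O(\eps^5).
\end{equation}
Here $(1+\tau)q(q+1)=2(1+\tau^{-1})(1+2\tau^{-1})\ge12$. Recalling that $1+k\le2/(1-\tau)$, we can fix $\eps$, independently of $\tau$, in such a way that
\begin{equation}\label{neg2}
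\av(Q_{|\tau|}[\vv_\eps])\le-c,\qquad \av(W[\vv_\eps])\le C(1-\tau)^{-1}.
\end{equation}

{\em Step 4.} By Proposition \ref{prop-red}(ii) and \eqref{mono},
\[
0\le\av(Q_{a_3}[\vv_\eps])=\av(Q_{|\tau|}[\vv_\eps])+(a_3^2-\tau^2)\av(W[\vv_\eps]).
\]
Either of \eqref{neg1} and \eqref{neg2} then gives $a_3^2-\tau^2\ge c(1-|\tau|)$. So, there is an absolute constant $\delta\in(0,1/4]$ such that $a_3^2-\tau^2\ge\delta(1-\tau^2)$ for $\tau_0\le|\tau|<1$. Therefore,
\[
a_3^{-2}-1=\frac{1-a_3^2}{a_3^2}\le\frac{(1-\delta)(1-\tau^2)}{\tau^2},
\]
and \eqref{goal} is proved.
\end{proof}

\begin{rmk}
If $J\vv$ has rank one at a point, then $N[\vv]=0$ and $H^2=\Tr(S^2)$ there. Formula \eqref{idtau}, which holds in every dimension, then shows that $Q_{|\tau|}[\vv]\ge0$ at that point. Thus, for $p\in(p_d(\nu),p_2(\nu)]$ and $d\geq3$, the form $Q_{a(p)}$ satisfies the Legendre--Hadamard condition for each fixed direction $\et$, while its integral takes negative values.
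\end{rmk}

\section{Some consequences and an example}\label{sec-appl}

Let $(T(t))_{t\ge0}$ be the semigroup generated in $L^2(\Omega;\R^d)$ by $E$ with homogeneous Dirichlet boundary conditions. In the plane, \eqref{planar} is the dissipativity condition for its generator. In higher dimension, \eqref{planar} does not even give quasi-contractivity.

\begin{coro}
Let $d\ge3$ and $p\in(p_d(\nu),p_2(\nu)]$. There is no $\omega\in\R$ such that $\|T(t)\uu\|_{L^p}\le e^{\omega t}\|\uu\|_{L^p}$ for any $t>0$ and $\uu\in C_c^\infty(\Omega;\R^d)$.
\end{coro}

\begin{proof}
If such an $\omega$ exists, then H\"older's inequality gives
\[
\int_\Omega\langle T(t)\uu-\uu,|\uu|^{p-2}\uu\rangle\,dx\le(e^{\omega t}-1)\|\uu\|_{L^p}^p.
\]
Dividing by $t$ and letting $t\to0^+$, we find that the left-hand side of \eqref{diss} is not less than $-\omega\|\uu\|_{L^p}^p$. We apply this inequality to $\uu(j(\cdot-x_0))$, with $x_0\in\Omega$ and $j$ large. Letting $j\to+\infty$, we obtain \eqref{diss}, which contradicts $p>p_d(\nu)$.
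\end{proof}

Theorem \ref{thm-bounded} also shows that no two dimensions share the same criterion.

\begin{coro}
For any $d\ge2$,
\[
\lim_{|\nu|\to+\infty}\frac{p_d(\nu)}{\nu^2}=16\Big(1+\frac1{\sqrt{d-1}}\Big)^2.
\]
In particular, $p_{d+1}(\nu)<p_d(\nu)$ if $|\nu|$ is sufficiently large, depending on $d$.
\end{coro}

\begin{proof}
By \eqref{pminus}, the limit has the stated value with $p_d^-(\nu)$ in place of $p_d(\nu)$. It remains to use \eqref{second}.
\end{proof}

\begin{example}
When $\nu<1/2$, which includes all the physical values of the Poisson ratio, four directions are enough. Take $\Gamma=\{(\pm1,0),(0,\pm1)\}$. Then $\chi=0$ and
\[
\psi(x)=4\cos x_1\,(\cos x_2+\cos x_3).
\]
The coefficient of $\eps^4$ in \eqref{solenoidal} is at most $128-12\cdot16=-64$. Fix $\nu$ and a small $\eps$, and let $\ZZ_\eps$ be the trigonometric polynomial of Step 3 in the proof of Theorem \ref{thm-main}. Then $\vv_\eps=|\ZZ_\eps|^{1/\tau-1}\ZZ_\eps$. By the proof of Proposition \ref{prop-red}, a sufficiently slow cut-off of the field
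\[
\uu=|\ZZ_\eps|^{\frac{2}{p\tau}-1}\ZZ_\eps
\]
violates \eqref{diss} in $\R^3$, for $p=p_2(\nu)$ and for all $p$ slightly smaller.
\end{example}

\appendix
\section{Expansion of a cofactor integral}

Here we expand the functional \eqref{M} near the constant field $\ee_1$. For a smooth periodic field $\ww:\R^3\to\R^3$ we set $\mathcal T(\ww)=\av\langle\ww,D_2\ww\times D_3\ww\rangle$.

\begin{lemma}\label{lem-app}
Let $q\in\R$ and $B=q\big((q+4)\ee_1\otimes\ee_1-I\big)$, so that $\Tr B=q(q+1)$. If $\|\ww\|_{C^1}\le1/2$, then
\begin{equation}\label{expansion}
\mathcal M_q(\ee_1+\ww)=-\frac q3\mathcal T(\ww)+\frac14\av\langle(\cof J\ww)B\ww,\ww\rangle+O(\|\ww\|_{C^1}^5),
\end{equation}
uniformly for $q$ in bounded sets. Moreover, for any two smooth fields $\ww$ and $\ww'$ with the same period,
\begin{equation}\label{firstvar}
\frac{d}{ds}\mathcal T(\ww+s\ww')\Big|_{s=0}=3\av\langle\ww',D_2\ww\times D_3\ww\rangle.
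\end{equation}
\end{lemma}

\begin{proof}
The $j$-th column of $\cof J\ww$ is $\mathbf c_j=D_{j+1}\ww\times D_{j+2}\ww$, with indices modulo $3$. A divergence free polynomial field $\mathbf X$ on $\R^3$ is the curl of a polynomial field $\mathbf Y$, and
\[
\langle\mathbf X(\ww),\mathbf c_j\rangle=D_{j+1}\langle\mathbf Y(\ww),D_{j+2}\ww\rangle-D_{j+2}\langle\mathbf Y(\ww),D_{j+1}\ww\rangle.
\]
Hence $\av\langle\mathbf X(\ww),\mathbf c_j\rangle=0$ for any such $\mathbf X$.

Now, $\mathcal M_q(\ee_1+\ww)=\sum_{j=1}^3\av\langle\mathbf X_j(\ww),\mathbf c_j\rangle$, where
\[
\mathbf X_j(w)=|\ee_1+w|^{-q-4}(\ee_1+w)_j\,(\ee_1+w).
\]
A direct computation gives
\[
\dv\mathbf X_j(w)=-q|\ee_1+w|^{-q-4}(\ee_1+w)_j=-q\delta_{1j}+(Bw)_j+O(|w|^2).
\]
If $h$ is a homogeneous polynomial of degree $l$, then $\dv(h(w)w)=(3+l)h(w)$. Therefore, the second-order Taylor polynomial of $\mathbf X_j$ at the origin differs from
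\[
\Big(-\frac q3\delta_{1j}+\frac14(Bw)_j\Big)w
\]
by a divergence free polynomial field. The Taylor remainder contributes $O(\|\ww\|_{C^1}^5)$, and \eqref{expansion} follows.

The left-hand side of \eqref{firstvar} is the mean of
\[
\det(\ww',D_2\ww,D_3\ww)+\det(\ww,D_2\ww',D_3\ww)+\det(\ww,D_2\ww,D_3\ww').
\]
We integrate by parts in the last two summands. Each of them produces the mean of the first one, and the two terms containing $D_2D_3\ww$ cancel.
\end{proof}

\end{document}
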